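\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\eo}{{\bf e}_0}
\newcommand{\ex}{\mathfrak{e}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Qb}{Q_{\rm b}}
\newcommand{\Asym}{\mathcal{A}^{\rm sym}_{\Qb}(\Omega)}

\begin{document}

\title[Smooth equivariant solutions for the LDG model]{Smooth $\bbS^1$-equivariant solutions for the Landau-de Gennes model: full regularity for the relaxed energy}
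\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Landau-de Gennes energy with the Lyuksyutov constraint, for $\bbS^1$-equivariant configurations in an axisymmetric domain of $\R^3$. Dipasquale, Millot and Pisante proved that its minimizers are smooth outside a finite set, which need not be empty. We prove that, whenever the boundary datum has a continuous equivariant extension, the energy attains its infimum among continuous equivariant maps at a real-analytic solution of the Euler-Lagrange equations. In particular, a nematic droplet with radial anchoring carries a smooth torus solution for every value of the material parameter. For general data we obtain solutions with prescribed singular set. The main step is a full regularity theorem for equivariant minimizers of the relaxed energy. It also shows that every smooth $\bbS^1$-equivariant map from $\bbS^2$ to $\bbS^2$ of degree zero has a smooth harmonic extension to the ball.
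\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the existence of smooth axially symmetric equilibria for the model of nematic liquid crystals studied by Dipasquale, Millot and Pisante in \cite{DMP1,DMP2,DMP3}. We begin by recalling their setting.

Let $\mathcal S_0$ be the space of real symmetric traceless $3\times3$ matrices with the Frobenius norm, and let $\bbS^4$ be its unit sphere. The \emph{signed biaxiality} of $Q\in\bbS^4$ is $\widetilde\beta(Q)=\sqrt6\,{\rm tr}(Q^3)\in[-1,1]$. For $\lambda\geq0$ and a bounded open set $\Omega\subset\R^3$, the energy of $Q\in W^{1,2}(\Omega;\bbS^4)$ is
\[
\cE_\lambda(Q)=\int_\Omega\frac12|\nabla Q|^2+\lambda W(Q)\,dx\,,\qquad W=\frac{1-\widetilde\beta}{3\sqrt6}\,.
\]
Its critical points are the weak solutions of
\begin{equation}\label{EL}
\Delta Q+|\nabla Q|^2Q=\lambda\nabla_{\rm tan}W(Q)\,.
\end{equation}
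Assume that $\Omega$ is invariant under the group $\bbS^1$ of rotations about the $x_3$-axis. A map $Q$ is \emph{equivariant} if $Q(Rx)=RQ(x)R^{\mathsf t}$ for all $R\in\bbS^1$. We denote by $\Asym$ the set of equivariant maps in $W^{1,2}(\Omega;\bbS^4)$ with trace $\Qb$. The only points of $\bbS^4$ fixed by the action are $\pm\eo$, where $\eo=6^{-1/2}{\rm diag}(-1,-1,2)$. A continuous equivariant map is therefore constant on each of the finitely many segments forming $I:=\Omega\cap\{x_3\text{-axis}\}$. Hence $\Qb$ can have a continuous equivariant extension only if
\begin{equation}\label{compat}
\text{$\Qb$ takes the same value at the two endpoints of each segment of $I$.}
\end{equation}

By \cite[Theorem 1.1]{DMP2}, minimizers of $\cE_\lambda$ over $\Asym$ solve \eqref{EL} and are smooth outside a finite subset of $I$. Condition \eqref{compat} does not make this set empty: for some data satisfying it, all minimizers are singular \cite[Theorem 1.3]{DMP2}. Smooth equivariant solutions were obtained in \cite{DMP2,DMP3} for special data and domains, for which the minimizers can be shown to be smooth. Our first result says that \eqref{compat} is the only obstruction.

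\begin{theorem}\label{thm:smooth}
Let $\Omega\subset\R^3$ be a bounded axisymmetric open set with boundary of class $C^3$, let $\lambda\geq0$, and let $\Qb\in C^{1,1}(\partial\Omega;\bbS^4)$ be an equivariant map satisfying \eqref{compat}. Then $\cE_\lambda$ attains its infimum over $\Asym\cap C(\overline\Omega)$. Every minimizer $Q_\lambda$ in this class solves \eqref{EL} and belongs to $C^\omega(\Omega)\cap C^{1,\alpha}(\overline\Omega)$ for all $\alpha\in(0,1)$. Moreover,
\begin{enumerate}
\item if $\Qb\in C^{2,\alpha}(\partial\Omega)$, then $Q_\lambda\in C^{2,\alpha}(\overline\Omega)$;
\item if $\partial\Omega$ and $\Qb$ are analytic, then $Q_\lambda\in C^\omega(\overline\Omega)$.
\end{enumerate}
\end{theorem}

The model case is the droplet $\Omega=B_1$ with the \emph{radial anchoring} $\Qb=\sqrt{3/2}\,(n\otimes n-\frac13{\rm Id})$, where $n$ is the outer normal. Here one expects a smooth \emph{torus solution}, with a ring of negative uniaxiality surrounded by biaxial tori. In \cite[Theorem 1.2]{DMP2} such solutions are found for certain deformations of the radial anchoring, and in \cite{DMP3} for the radial anchoring on very flat cylinders. In the ball, the ring solutions of Yu \cite{Yu} are not known to be free of singularities. Those of Tai and Yu \cite{TY}, for the model without norm constraint, are not known to be free of zeros. Very recently, Di Fratta, Slastikov and Zarnescu \cite{DSZ} gave a computer-assisted proof that for $\lambda=0$ the unrestricted minimizers in the ball are axially symmetric, and hence torus solutions. By the persistence of smoothness proved in \cite{DMP3}, torus solutions then exist for small $\lambda$ too. Theorem \ref{thm:smooth} removes the restrictions on $\lambda$ and on the shape of the domain.

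\begin{corollary}\label{cor:torus}
Let $\Omega$ be a bounded, connected, simply connected and axisymmetric open set of class $C^3$, and let $\Qb\in C^{1,1}(\partial\Omega;\bbS^4)$ be equivariant. Assume that $\bar\beta:=\min_{\partial\Omega}\widetilde\beta\circ\Qb>-1$, and that a continuous unit eigenvector field for the largest eigenvalue of $\Qb$ has odd total degree. Then for every $\lambda\geq0$ there is an equivariant solution $Q_\lambda\in C^\omega(\Omega)\cap C^1(\overline\Omega)$ of \eqref{EL} with trace $\Qb$ such that, with $\beta=\widetilde\beta\circ Q_\lambda$,
\begin{enumerate}
\item $\{\beta=-1\}$ contains an invariant circle linked with $\partial\Omega\cup I$;
\item for every regular value $t\in(-1,\bar\beta)$, the set $\{\beta=t\}$ is a nonempty finite union of tori of revolution.
\end{enumerate}
This applies, with $\bar\beta=1$, to the radial anchoring on $B_1$ and on every axisymmetric $C^3$ domain whose closure is diffeomorphic to $\overline{B_1}$.
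\end{corollary}

Without \eqref{compat} singularities are unavoidable, but they can be placed at will. Call a finite set $\Sigma\subset I$ \emph{admissible} if there is a locally constant function $\sigma:\overline I\setminus\Sigma\to\{\pm1\}$ which changes sign at each point of $\Sigma$ and satisfies $\Qb=\sigma\eo$ at the endpoints of $I$. This only prescribes the parity of the number of points of $\Sigma$ in each segment.

\begin{theorem}\label{thm:prescribed}
Let $\Omega$, $\lambda$ and $\Qb$ be as in Theorem \ref{thm:smooth}, but without assumption \eqref{compat}, and let $\Sigma$ be admissible. Assume one of the following:
\begin{enumerate}
\item[(a)] each segment of $I$ contains at most one point of $\Sigma$;
\item[(b)] $\Omega$ is connected, and at some $x\in\partial\Omega$ the vector $(0,0,1)$ is not an eigenvector of $\Qb(x)$.
\end{enumerate}
Then $\cE_\lambda$ attains its infimum among the maps in $\Asym\cap C(\overline\Omega\setminus\Sigma)$ which equal $\sigma\eo$ on $I\setminus\Sigma$. Every minimizer is a weak solution of \eqref{EL} in $\Omega$, has in $\overline\Omega\setminus\Sigma$ the regularity stated in Theorem \ref{thm:smooth}, and is discontinuous at each point of $\Sigma$.
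\end{theorem}

By (a), every datum covered by \cite[Theorem 1.1]{DMP2} admits a solution with the least number of singularities allowed by the symmetry. By (b), the droplet with radial anchoring carries solutions with any even number of singularities, at arbitrary points of the axis.

\vskip5pt
The proofs use the relaxed energy of Bethuel, Brezis and Coron \cite{BBC} and Giaquinta, Modica and Sou\v cek \cite{GMS}. It was introduced to study the question, raised in \cite{HL}, whether a map $\bbS^2\to\bbS^2$ of degree zero has a smooth harmonic extension to $B_1$. The work closest to ours in method is that of Hardt, Lin and Poon \cite{HLP}. They minimized the relaxed energy among maps of the form
\begin{equation}\label{untwisted}
(\sin h\cos\varphi,\ \sin h\sin\varphi,\ \cos h)\,,\qquad h=h(\rho,z)\,,
\end{equation}
in cylindrical coordinates $(\rho,\varphi,z)$, and showed that the singularities of minimizers are isolated. See also \cite{Zh} for smooth solutions under conditions on the datum, \cite{Po} for a prescribed singularity, and \cite{Ma,DWW} for rotations of higher weight. In the class \eqref{untwisted} the analogue of Theorem \ref{thm:smooth} is false: Ding and Wang \cite{DW} found data of degree zero with no smooth harmonic extension of this form. A general equivariant map, however, may twist out of the meridian planes, and this freedom is enough.

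\begin{theorem}\label{thm:S2}
Let $g\in C^\infty(\bbS^2;\bbS^2)$ have degree zero and satisfy $g(Rx)=Rg(x)$ for all $R\in\bbS^1$. Then $g$ has an equivariant harmonic extension in $C^\infty(\overline{B_1};\bbS^2)$, which minimizes the Dirichlet energy among continuous equivariant extensions.
\end{theorem}

Let us describe the argument when $\sigma\equiv1$. We minimize $\cE_\lambda$ plus $4\pi$ times the length of the part of the axis where $Q=-\eo$. A blow-up analysis, which uses the instability theorem of \cite{DMP2}, leaves only the tangent maps $\pm\eo$. Near a point with tangent map $-\eo$, the horizontal sections of $Q$ look like concentrated harmonic spheres. Their scale and phase form one complex parameter $a(z)$, and we must show that $a$ cannot vanish unless it vanishes identically. Heuristically, $a$ minimizes $\int|a'|^2\log(1/|a|)\,dz$. The logarithm is the one known from the slow motion of lumps in the $\C P^1$ model \cite{Wa}. Since $\log(1/|a|)$ is superharmonic in $\C$, translating $a$ in a random direction lowers this integral on average when $a$ passes near zero.

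To turn this into a proof, we extend $a$ to a variable $\mu$ defined off the axis and compare $\mu$ with its translates. The errors are controlled by a rigidity estimate for a linear equation in $\R^5$. The resulting differential inequality is used twice. With a stopping time argument, it shows that $Q$ stays close to the model at all smaller scales. It then gives $\int_{\{|a|\geq\delta\}}|a'/a|^2\,dz\leq C\log^2(1/\delta)$, which prevents $a$ from reaching zero. Sections \ref{sec:relaxed} and \ref{sec:tangent} contain the preliminaries and the blow-up analysis. The regularity theorem is proved in Sections \ref{sec:small} and \ref{sec:full}, and the results above are deduced in Section \ref{sec:existence}.

\section{The relaxed energy of equivariant configurations}\label{sec:relaxed}

In this section we write the relaxed energy as a sum of squares and introduce the variable $\mu$. Until Section \ref{sec:existence}, $W$ stands for either the potential above or $W(-\,\cdot)$. Both are smooth, nonnegative and invariant, so that $\pm\eo$ are critical points of $W$. All maps into $\bbS^4$ are equivariant. We write $z$ also for the point $(0,0,z)$.

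\subsection{The excess}
As in \cite[Section 2.1]{DMP2}, we identify $\mathcal S_0$ with $\R\oplus\C\oplus\C$ in such a way that $\eo=(1,0,0)$ and equivariant maps take the form
\[
Q=(f_0,f_1e^{i\varphi},f_2e^{2i\varphi})\,,\quad f=f(\rho,z)\,,\qquad|\nabla Q|^2=|\nabla f|^2+\frac{|f_1|^2+4|f_2|^2}{\rho^2}\,.
\]
The field $X=f_0f-\eo$ satisfies $|X|^2=1-f_0^2$ and $X\cdot\nabla f=-\nabla f_0$. Completing the square in the manner of \cite{BP}, we define the \emph{excess density}
\begin{equation}\label{excess}
\ex=\ex(Q):=\Big|\partial_\rho f-\frac X\rho\Big|^2+|\partial_zf|^2+\frac{3|f_2|^2}{\rho^2}=|\nabla Q|^2+\frac2\rho\,\partial_\rho f_0\,,
\end{equation}
and we set $\Exc(z,r):=r^{-1}\int_{B_r(z)}\ex\,dx$.

Let $U$ be an invariant open set and $Q\in W^{1,2}(U;\bbS^4)$. Since $2|\nabla f_0|\leq\rho|\nabla Q|^2$, the function $f_0$ is of class $W^{1,1}$ in the variables $(\rho,z)$. It has a trace $\tau_Q(z)$ on $\{\rho=0\}$, and $\tau_Q=\pm1$ a.e.\ because $(1-f_0^2)/\rho$ is integrable. Define
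\[
m_Q:=\tfrac12|\nabla Q|^2dx+4\pi\,\mathcal H^1|_{\{\tau_Q=-1\}}\,,\qquad\cF_\lambda(Q,A):=m_Q(A)+\lambda\int_AW(Q)\,dx\,.
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For every invariant $\chi\in C^2_c(U)$,
\begin{equation}\label{identity}
\int\chi\,dm_Q=\frac12\int\chi\,\ex(Q)\,dx-\int(1-f_0)\frac{\partial_\rho\chi}{\rho}\,dx\,.
\end{equation}
\item If $\chi\geq0$, then $\int\chi\,\ex(Q)\,dx$ and $\int\chi\,dm_Q$ are weakly lower semicontinuous in $W^{1,2}$. So is $m_Q(U)$.
\item Let $P$ be locally Lipschitz off the axis and equal to $Q$ outside a compact subset of $U$. If $\ex(P)$ is integrable, then $P\in W^{1,2}(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), multiply \eqref{excess} by $\chi$ and integrate $\partial_\rho f_0=-\partial_\rho(1-f_0)$ by parts in $\rho$. The three quantities squared in \eqref{excess} are weakly continuous in $L^2_{\rm loc}$ off the axis, and the last term in \eqref{identity} is continuous in $L^2$. This gives (2). For (3), the same integration by parts over $\{\rho>\varepsilon\}$ bounds $\int_{\{\rho>\varepsilon\}}\chi|\nabla P|^2$ independently of $\varepsilon$, and a line is removable for $W^{1,2}$.
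\end{proof}

We call $Q$ a \emph{local minimizer} in $U$ if it minimizes $\cF_\lambda(\cdot,U)$ under compactly supported equivariant perturbations. By \eqref{identity}, this is the same as minimizing $\int\frac12\ex+\lambda W$. The variations $(Q+t\Phi)/|Q+t\Phi|$, with $\Phi$ smooth and equivariant and $t$ small, do not change $\tau_Q$. Hence a local minimizer is critical and stable for $\cE_\lambda$ under such variations. By symmetric criticality \cite[Proposition 6.2]{DMP2}, it is a weak solution of \eqref{EL}.

\subsection{Stereographic variables}
Where $\rho>0$ and $f\neq\eo$, set
\[
\mu=(\mu_1,\mu_2):=\rho\,\frac{(f_1,f_2)}{1-f_0}\,,\qquad D:=\rho^2+|\mu|^2\,,\qquad N=N(\mu):=|\nabla\mu|^2+\frac{3|\mu_2|^2}{\rho^2}\,.
\]
Thus $\zeta=\mu/\rho\in\C^2$ is the stereographic projection of $f$ from $\eo$. In this coordinate the metric is $4(1+|\zeta|^2)^{-2}|d\zeta|^2$ and $X$ is the field $-\zeta$. Therefore
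\begin{equation}\label{stereo}
1-f_0^2=\frac{4\rho^2|\mu|^2}{D^2}\,,\qquad\ex=\frac{4\rho^2N}{D^2}\,,
\end{equation}
and a local minimizer minimizes
\begin{equation}\label{functional}
\iint\Big(\frac{2\rho^3N}{D^2}+\lambda\rho\,W\Big)\,d\rho\,dz\,.
\end{equation}
The rescaled map $Q(r\,\cdot)$ corresponds to $r^{-1}\mu(r\,\cdot)$ and to the parameter $\lambda r^2$, so $N$ and $\Exc$ are scale invariant. In a ball centered on the axis, the maps with $\ex\equiv0$ are the maps $Q^a$ given by $\mu\equiv(a,0)$, $a\in\C\cup\{\infty\}$. Here $Q^0\equiv-\eo$ and $Q^\infty\equiv\eo$. For $a\neq0$ the map $Q^a$ is smooth, equals $\eo$ on the axis, and $f_0$ has the sign of $|a|-\rho$.

As is customary for equivariant problems, we remove the degeneracy at $\rho=0$ by adding two dimensions. For $(y,z)\in\R^4\times\R$ and $\rho=|y|$, let
\begin{equation}\label{lift}
u(y,z):=\Big(\mu_1(\rho,z),\ \mu_2(\rho,z)\frac y\rho\Big)\in\C\times\C^4\,,\qquad\text{so that}\quad|u|=|\mu|\,,\quad|\nabla u|^2=N\,.
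\end{equation}
The differential of $\mu\mapsto f$ has norm $2\rho/D$, and $|\nabla_{\rm tan}W(f)|\leq C(1-f_0^2)^{1/2}$. Hence $|\nabla_\mu W|\leq C\rho^2|\mu|/D^2$. The Euler-Lagrange equation of \eqref{functional} then reads ${\rm div}(D^{-2}\nabla u)=-2D^{-3}|\nabla u|^2u+O(\lambda|u|D^{-2})$ in $\R^5$, and it gives
\begin{equation}\label{equ}
\Big|\Delta u-\frac4D\,y\cdot\nabla_yu\Big|\leq C|u|\Big(\frac{|\nabla u|^2}{D}+\lambda\Big)\,.
\end{equation}

\subsection{Small energy regularity}
We use the following result, which needs neither symmetry nor minimality.

\begin{proposition}[{\cite[Corollaries 2.19 and 2.20]{DMP1}}]\label{prop:eps}
Let $Q$ be a weak solution of \eqref{EL} in $\Omega$. There are $\varepsilon_0,r_0>0$ such that, if $r\leq r_0$ and
\[
\sup_{B_t(x)\subset B_r(x_0)}\ \frac1t\int_{B_t(x)\cap\Omega}|\nabla Q|^2\,dx\leq\varepsilon_0\,,
\]
then the following hold.
\begin{enumerate}
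\item If $B_r(x_0)\subset\Omega$, then $Q$ is analytic in $B_{r/8}(x_0)$, with $|\nabla^kQ|\leq C_kr^{-k}$ there. The constants depend only on an upper bound for $\lambda$.
\item If $x_0\in\partial\Omega$, $\partial\Omega\in C^3$ and $Q$ has trace $\Qb\in C^{1,1}$, then near $x_0$ the map $Q$ has the boundary regularity stated in Theorem \ref{thm:smooth}. Here the constants depend also on $\Omega$ and $\Qb$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:eps}
Let $x$ have coordinates $(\rho,z)$. If $t<\rho/2$, equivariance gives
\[
\frac1t\int_{B_t(x)\cap\Omega}|\nabla Q|^2\leq\frac C\rho\int_{(\bbS^1\cdot B_t(x))\cap\Omega}|\nabla Q|^2\,,\qquad\bbS^1\cdot B_t(x)\subset B_{2\rho}(z)\,.
\]
If $t\geq\rho/2$, then $B_t(x)\subset B_{3t}(z)$. So Proposition \ref{prop:eps} applies at every point off the axis, and it does so uniformly along sequences converging strongly in $W^{1,2}$ near that point. At points of the axis it suffices to test balls centered on the axis.
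\end{remark}

\section{Monotonicity formulas and tangent maps}\label{sec:tangent}

Here we adapt the blow-up scheme of \cite{SU1,SU2} to $\cF_\lambda$, as was done for $\cE_\lambda$ in \cite{DMP2} and for the class \eqref{untwisted} in \cite{HLP}. We take two facts from \cite{DMP2}.

\begin{enumerate}
\item[(F1)] (\cite[proof of Theorem 5.1]{DMP2}.) Let $Q_n$ be bounded in $W^{1,2}(\partial B_R;\bbS^4)$ and converge to $Q_*$ in $L^2(\partial B_R)$. Then there are $t_n\to0$ and equivariant maps $w_n:B_R\setminus B_{(1-t_n)R}\to\bbS^4$ with Dirichlet energy tending to zero, equal to $Q_n$ on the outer sphere and to $Q_*(\cdot/(1-t_n))$ on the inner one. They are the normalizations of the radial affine interpolations, modified by homogeneous extension in a small cell at each pole. In particular, $w_n=\eo$ in $\{z<0\}$ if $Q_n=Q_*=\eo$ there.
\item[(F2)] (\cite[Theorem 4.5(1) and Proposition 3.6]{DMP2}.) A nonconstant, $0$-homogeneous, equivariant harmonic map $\R^3\to\bbS^4$ which is stable under equivariant variations has $f_2\equiv0$. The nonconstant ones with $f_2\equiv0$ are, in our variables, $\mu=(a(|x|\pm z),0)$ with $a\in\C\setminus\{0\}$.
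\end{enumerate}

\subsection{Interior points}
Let $Q$ be a local minimizer near $\overline{B_r}$. For a.e.\ $r$, the restriction of $Q$ to $\partial B_r$ takes the values $\tau_Q(\pm r)\eo$ at the poles. Let $n(r)$ be the number of poles where the value is $-\eo$. Comparison with $Q(rx/|x|)$ gives
\[
\cF_\lambda(Q,B_r)\leq r\Big(4\pi n(r)+\int_{\partial B_r}\frac12|\nabla_{\rm tan}Q|^2+\frac\lambda3W(Q)\Big)\,.
\]
The function $r\mapsto\cF_\lambda(Q,B_r)$ is absolutely continuous, and it follows that
\begin{equation}\label{mono}
\frac d{dr}\,\frac{\cF_\lambda(Q,B_r)}r\geq\frac1{2r}\int_{\partial B_r}|\partial_rQ|^2\,.
\end{equation}
So the density $\Theta(z)=\lim_{r\to0}r^{-1}\cF_\lambda(Q,B_r(z))$ exists at each point of the axis. We set $Z:=\{z:\Theta(z)>0\}$.

\begin{proposition}\label{prop:tangent}
Let $Q$ be a local minimizer. If $z\notin Z$, then $Q$ is analytic near $z$ and $Q(z)=\eo$. If $z\in Z$, then $Q(z+r\,\cdot)\to-\eo$ in $L^2_{\rm loc}$ and $\Exc(z,r)\to0$ as $r\to0$.
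\end{proposition}

\begin{proof}
If $\Theta(z)=0$, then by \eqref{mono} the scaled energy is small on all small balls centered on the axis near $z$. By Remark \ref{rem:eps}, $Q$ is analytic near $z$. The value $Q(z)=-\eo$ would give $\Theta(z)=8\pi$.

Let $z\in Z$, $r_n\to0$ and $Q_n=Q(z+r_n\,\cdot)$. By \eqref{mono}, a subsequence converges weakly in $W^{1,2}_{\rm loc}$ to a $0$-homogeneous map $Q_*$. Let $P$ agree with $Q_*$ outside a ball. By Fubini's theorem, (F1) applies on some larger sphere $\partial B_R$, along a further subsequence. We compare $Q_n$ with $P(\cdot/(1-t_n))$ extended by $w_n$. The shell meets the axis in a set of length $2t_nR$, so
\begin{equation}\label{compact}
m_{Q_*}(B_R)\leq\liminf_nm_{Q_n}(B_R)\leq\limsup_nm_{Q_n}(B_R)\leq m_P(B_R)\,.
\end{equation}
Thus $Q_*$ is a local minimizer for $\lambda=0$. The choice $P=Q_*$ and Lemma \ref{lem:basic}(2) show that $m_{Q_n}\rightharpoonup m_{Q_*}$ in $B_R$ and that $m_{Q_*}(B_R)=R\,\Theta(z)$. In particular $Q_*\not\equiv\eo$.

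Suppose that $Q_*$ is not constant. By (F2), $\mu=(a(|x|\pm z),0)$. Let $\chi=\min\{1,(2-|x|)_+\}$ and consider $\mu+(ia\delta\chi,0)$ for small $\delta>0$. This replaces $N$ by $N+|a|^2\delta^2|\nabla\chi|^2$ and $D$ by $D+|a|^2\delta^2\chi^2$. In $B_\delta$, the function $D$ is multiplied by at least $1+c$, with $c=c(a)>0$. This lowers \eqref{functional} by at least $c'\int_{B_\delta}\ex(Q_*)=c''\delta$. The new term in $N$ raises it by at most
\[
C\delta^2\iint_{1<|x|<2}\frac{d\rho\,dz}{\rho+\delta\chi}\leq C\delta^{3/2}\iint_{1<|x|<2}\frac{d\rho\,dz}{\sqrt{\rho\chi}}\leq C\delta^{3/2}\,.
\]
The competitor is admissible by Lemma \ref{lem:basic}(3), so minimality fails for small $\delta$. Hence $Q_*\equiv-\eo$. By \eqref{identity} and the convergence of the measures, $\int_{B_1}\ex(Q_n)\to0$. The sequence $r_n$ was arbitrary, and the proof is complete.
\end{proof}

\subsection{Boundary points}

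\begin{proposition}\label{prop:boundary}
Let $\partial\Omega\in C^3$, $\Qb\in C^{1,1}$, and let $b\in\partial\Omega$ be a point of the axis with $\Qb(b)=\eo$. Suppose that $Q\in\Asym$ minimizes $\cF_\lambda$ among the maps of $\Asym$ which agree with it outside some ball centered at $b$. Then Proposition \ref{prop:eps}(2) applies at $b$.
\end{proposition}

\begin{proof}
We may assume that $b=0$ and that $\Omega=\{z>h(x')\}$ near $0$, with $h$ radial and $|\nabla h|\leq C|x'|$. Let $\mathsf A(x')$ be the rotation of $\mathcal S_0$ which takes $\eo$ to $\Qb(x',h(x'))$ and fixes the vectors orthogonal to both. It is Lipschitz and equivariant near $0$, and $\mathsf A(0)={\rm Id}$. Set $\widetilde Q(x',z)=\mathsf A(x')^{-1}Q(x',z+h(x'))$ for $z>0$, and $\widetilde Q=\eo$ for $z\leq0$. This change does not affect the trace on the axis. For small $r$, minimality gives
\[
m_{\widetilde Q}(B_r)\leq(1+Cr)\,m_P(B_r)+Cr^2
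\]
whenever $P=\widetilde Q$ on $\partial B_r$ and $P=\eo$ in $\{z<0\}$. Taking for $P$ the homogeneous extension, we obtain \eqref{mono} for $\widetilde Q$, with $e^{Cr}r^{-1}m_{\widetilde Q}(B_r)+C'r$ in place of $r^{-1}\cF_\lambda(Q,B_r)$.

The blow-ups of $\widetilde Q$ therefore subconverge to a $0$-homogeneous map $Q_*$. By the last assertion of (F1), \eqref{compact} holds for competitors equal to $\eo$ in $\{z<0\}$. So $Q_*$ is weakly harmonic in $\{z>0\}$ with constant trace $\eo$. It is constant by Lemaire's theorem \cite{Le}, see \cite[proof of Proposition 3.7]{DMP1}. By \eqref{compact}, $r^{-1}\cF_\lambda(Q,B_r\cap\Omega)\to0$.

Finally, consider a small ball $B_t(z)$ centered on the axis near $0$. If $t\geq|z|/2$, it lies in $B_{3t}$. If $t<|z|/2$, either it misses $\Omega$, or \eqref{mono} bounds its scaled energy by $2|z|^{-1}\cF_\lambda(Q,B_{2|z|}\cap\Omega)$. We conclude by Remark \ref{rem:eps}.
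\end{proof}

\section{Local minimizers with small excess}\label{sec:small}

This section describes a local minimizer $Q$ at the scales where its excess is small. Define
\[
\ell(z):={\rm dist}\big(z,\{x:\rho>0,\ f_0\leq0\}\big)\,,\qquad s(x):=\rho+\ell(z)\,.
\]
The function $\ell$ is $1$-Lipschitz, and it equals $|a|$ for $Q^a$. By Proposition \ref{prop:tangent}, $Z=\{\ell=0\}$. We denote by $T(x)$ the set of points of $\R^3$ whose coordinates $(\rho',z')$ are within distance $s(x)/4$ of $(\rho,z)$, and by $T'(x)$ the same set with $s(x)/8$. On $T(x)$ we have $\frac12s(x)\leq s\leq\frac32s(x)$. In this section and the next, $C$ denotes universal constants unless otherwise stated.

\subsection{A gradient estimate}

\begin{lemma}\label{lem:structure}
There is $\theta_0\in(0,1)$ with the following property. Let $x$ have coordinates $(\rho,z)$, with $\rho\geq0$ and $s=s(x)>0$. Let $Q$ be a local minimizer in $B_{2s}(z)$ with $\Exc(z,2s)+\lambda s^2\leq\theta_0$. Then $u$ is smooth over $T(x)$, and
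\begin{equation}\label{structure}
\sup_{T(x)}\big||\mu|-\ell(z)\big|\leq\frac s{100}\,,\qquad\sup_{T'(x)}N\leq C\Big(\frac1s\int_{T(x)}\ex\,dx+\lambda^2s^4\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
We may take $z=0$ and $s=1$. Consider sequences $Q_n$, $\lambda_n$, $x_n$ with $\rho_n+\ell_n(0)=1$ and $\int_{B_2}\ex(Q_n)+\lambda_n\to0$. By \eqref{identity} the energies are locally bounded. Along a subsequence, $Q_n\rightharpoonup Q^a$ for some $a\in\C\cup\{\infty\}$, and $m_{Q_n}\rightharpoonup m_{Q^a}$ by \eqref{identity} again. By Remark \ref{rem:eps}, the convergence is locally smooth off the axis. If $a\neq0$, then $m_{Q^a}(B_r(z'))=O(r^3)$, and \eqref{mono} shows that the convergence is locally smooth in all of $B_2$. Since $\ell_n(0)\leq1$, it follows that $|a|\leq1$ and $\ell_n(0)\to|a|$.

If $a=0$, then $\rho_n\to1$ and $T(x_n)$ stays away from the axis. If $a\neq0$, write $(f_1,f_2)/(1+f_0)=(\rho\alpha_1,\rho^2\alpha_2)$ for $Q_n$. By equivariance, $\alpha_1$ and $\alpha_2$ are smooth and even in $\rho$. They converge smoothly to $1/\bar a$ and $0$, and
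\[
u_n=\frac{(\alpha_1,\ \alpha_2\,y)}{|\alpha_1|^2+\rho^2|\alpha_2|^2}\,.
\]
In both cases $u_n$ is smooth over $T(x_n)$ for large $n$, and $u_n-(a,0)\to0$ in $C^1$ there.

So, for $\theta_0$ small, the first inequality holds and $|\nabla u|\leq1$ over $T(x)$. On this set $D$ is comparable to $1$, and \eqref{equ} gives $|\Delta u|\leq C(|\nabla u|+\lambda)$. Interior $W^{2,p}$ estimates on concentric balls of $\R^5$ yield $\sup_{B_{1/8}}|\nabla u|\leq C(\|\nabla u\|_{L^2(B_{1/4})}+\lambda)$. By \eqref{stereo}, this is the second inequality.
\end{proof}

\subsection{Rigidity near the axis}
The next estimate says that $N$ is almost independent of $\rho$ when $\rho$ is not much larger than $\ell$. Let $\sC_K=\{|y|<K,\ |z|<K\}\subset\R^5$.

\begin{lemma}\label{lem:rigid}
Let $R\geq10$ and $K=R^{21}$. Let $u$ be a smooth map of the form \eqref{lift} on $\overline{\sC_K}$ which satisfies \eqref{equ}, $|u(0)|=1$ and $|\nabla u|\leq K^{-10}$. Set
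\[
\mathsf m:=\int_{\sC_K}(1+\rho)^{-6}|\nabla u|^2\,dy\,dz+K^{20}\lambda^2\,.
\]
Then
\[
\int_{|z|<K/10}\Big(R^{-2}N(0,z)+\sup_{\rho\leq R}|N(\rho,z)-N(0,z)|\Big)\,dz\leq CR^{-2}\mathsf m\,.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: linearization.} Let $w=(1+\rho^2)^{-2}$ and
\[
L=w^{-1}{\rm div}(w\nabla\,\cdot\,)=\Delta-\frac4{1+\rho^2}\,y\cdot\nabla_y\,.
\]
The coefficients of $L$ and their derivatives are bounded, so interior estimates hold uniformly on unit balls. Since $||u|-1|\leq2K^{-9}$, \eqref{equ} gives $|Lu|\leq C(K^{-9}|\nabla u|+\lambda)$. Also $\|\nabla u\|_{L^2(\sC_K)}\leq CK^3\sqrt{\mathsf m}$ and $\lambda\leq K^{-10}\sqrt{\mathsf m}$. The interior gradient estimate then yields
\begin{equation}\label{step1}
\int_{|z|<K/10}N(0,z)\,dz\leq C\mathsf m\,,\qquad\|Lu\|_{L^2(\sC_K)}+\sup_{\sC_{K/2}}|Lu|\leq CK^{-6}\sqrt{\mathsf m}\,.
\end{equation}
Let $h$ solve $Lh=0$ in $\sC_K$, with $h=u$ on the boundary. By uniqueness, $h=(h_1,h_2)$ has the form \eqref{lift}. We test the equation for $u-h$ with $w(u-h)$, and use $w\geq cK^{-4}$ and Poincar\'e's inequality. This gives $\|\nabla(u-h)\|_{L^2}\leq CK^5\|Lu\|_{L^2}$. With the interior estimate,
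\begin{equation}\label{uh}
\|\nabla(u-h)\|_{L^2(\sC_K)}+\sup_{\sC_{K/4}}|\nabla(u-h)|\leq CK^{-1}\sqrt{\mathsf m}\,.
\end{equation}
In particular $\int_{\sC_K}(1+\rho)^{-6}|\nabla h|^2\leq C\mathsf m$.

\emph{Step 2: vertical derivatives.} Let $V=\{\rho<2R,\ |z|<K/8\}$. Since $L$ commutes with $\partial_z$, Caccioppoli's inequality applied twice gives
\[
\int_{\sC_{K/4}}w|\nabla\partial_z^2h|^2\leq CK^{-4}\int_{\sC_K}w|\partial_zh|^2\leq CK^{-2}\mathsf m\,.
\]
Thus $\int_V|\nabla\partial_z^2h|^2\leq CR^4K^{-2}\mathsf m$, while $\int_V|\nabla h|^2\leq CR^6\mathsf m$. On an interval of length $K/4$ one has $\|g'\|_2^2\leq C(\|g\|_2\|g''\|_2+K^{-2}\|g\|_2^2)$. Hence
\begin{equation}\label{vertical}
\int_V|\nabla\partial_zh|^2\leq CR^5K^{-1}\mathsf m\,.
\end{equation}

\emph{Step 3: horizontal derivatives.} The component $h_1$ is radial in $y$, so
\[
\rho^3w(\rho)\,\partial_\rho h_1=-\int_0^\rho t^3w(t)\,\partial_z^2h_1\,dt\,.
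\]
By the Cauchy-Schwarz inequality and \eqref{vertical},
\[
\int_V|\nabla_yh_1|^2\leq CR^{10}\int_V|\partial_z^2h_1|^2\leq CR^{15}K^{-1}\mathsf m\,.
\]
For $h_2$, let $\chi=(1+\rho)^{-3/2}\psi$, where $\psi(\rho,z)$ is a cutoff supported in $\sC_K$, equal to $1$ on $\sC_{K/2}$, with $|\nabla\psi|\leq C/K$. Then $|\nabla\chi|^2\leq\frac52\chi^2\rho^{-2}+CK^{-2}(1+\rho)^{-3}$. The equation gives $\int w|\nabla(\chi h_2)|^2=\int w|\nabla\chi|^2|h_2|^2$. The form \eqref{lift} gives $3\rho^{-2}|\chi h_2|^2\leq|\nabla(\chi h_2)|^2$ pointwise, and the same without $\chi$. Therefore
\[
\frac16\int w|\nabla(\chi h_2)|^2\leq\frac C{K^2}\int_{\sC_K}(1+\rho)^{-5}|\nabla h_2|^2\leq CK^{-1}\mathsf m\,.
\]
On $V$ we have $\chi|\nabla h_2|\leq C|\nabla(\chi h_2)|$, so $\int_V|\nabla h_2|^2\leq CR^7K^{-1}\mathsf m$.

\emph{Step 4: conclusion.} For every constant vector $p$ we have $L(h-pz)=0$. By the interior estimate and Poincar\'e's inequality, the value of $|\nabla^2h|^2$ at the center of a unit ball is at most $C\int(|\nabla_yh|^2+|\nabla\partial_zh|^2)$ over that ball. Steps 2 and 3 thus give
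\[
\int_{|z|<K/10}\ \sup_{|y|\leq R}|\nabla^2h|^2\,dz\leq CR^{15}K^{-1}\mathsf m\,.
\]
Let $o(z)=\sup_{|y|\leq R}|\nabla u(y,z)-\nabla u(0,z)|$. With \eqref{uh} we get $\int_{|z|<K/10}o^2\,dz\leq CR^{17}K^{-1}\mathsf m=CR^{-4}\mathsf m$. For $\rho\leq R$ we have $|N(\rho,z)-N(0,z)|\leq R^{-2}N(0,z)+2R^2o(z)^2$, and the lemma follows from \eqref{step1}.
\end{proof}

\section{Full regularity of local minimizers}\label{sec:full}

This section is devoted to the following result, on which all the others rest.

\begin{theorem}\label{thm:local}
Every local minimizer of $\cF_\lambda$ in an invariant open set $U$ is real-analytic in $U$.
\end{theorem}

\subsection{Averaged translations}
We denote by $\langle\cdot\rangle$ the mean with respect to area over the annulus $\{v\in\C\times\{0\}:1\leq|v|\leq2\}$. For $\rho>0$, $\mu\in\C^2$ and $d\geq0$, set
\[
\omega(\rho,\mu):=(\rho^2+|\mu|^2)^{-2}\,,\qquad k_d(\rho,\mu):=\rho^3\big(\langle\omega(\rho,\mu+dv)\rangle-\omega(\rho,\mu)\big)\,.
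\]

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item If $|\mu|\leq\frac14\max\{\rho,d\}$, then $k_d(\rho,\mu)\leq0$.
\item If $a\in\C\setminus\{0\}$, then $\int_0^\infty k_d(\rho,(a,0))\,d\rho\leq0$.
\item With $D=\rho^2+|\mu|^2$, we have $|k_d|+D^{1/2}|\nabla_\mu k_d|\leq Cd^2D^{-3/2}$, and
\[
\rho^3\langle\omega(\rho,\mu+dv)\rangle\leq CD^{-1/2}\,,\qquad\rho^3\big|\langle\omega(\rho,\mu+dv)\,v\rangle\big|\leq Cd\rho|\mu|D^{-2}\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega(\rho,\mu\pm dv)=(A\pm B)^{-2}$, where $A=D+d^2|v|^2$ and $B=2d\,\mu\cdot v$.

(1) Let $p=B^2/A^2$ and $q=d^2|v|^2/A$. Since $16|\mu|^2\leq A$, we have $p\leq q/4$. The mean of the two values $(A\pm B)^{-2}$ is
\[
\frac{1+p}{A^2(1-p)^2}\leq\frac1{A^2(1-p)^3}\leq\frac1{A^2(1-q)^2}=\frac1{D^2}\,.
\]

(2) We have $\int_0^T\rho^3\omega\,d\rho=\log(T/|\mu|)-\frac12+o(1)$ as $T\to\infty$, uniformly for bounded $\mu\neq0$. So the integral equals $\log|a|-\langle\log|a+dv|\rangle$, which is nonpositive because $\log|\cdot|$ is subharmonic in $\C$.

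(3) If $D\geq16d^2$, the first two bounds follow from Taylor's formula and $\langle v\rangle=0$. If $D<16d^2$, they follow from
\begin{equation}\label{crudekernel}
\langle\omega(\rho,\mu+dv)\rangle\leq Cd^{-2}\rho^{-2}\,,\qquad\langle|\nabla_\mu\omega(\rho,\mu+dv)|\rangle\leq Cd^{-2}\rho^{-3}\,,
\end{equation}
which we obtain by integrating over all $v\in\C\times\{0\}$. For the last bound, pair $v$ with $-v$. If $D\geq16d^2$ or $|\mu|\leq d/2$, then $A-|B|\geq cD$, so that $|(A+B)^{-2}-(A-B)^{-2}|\leq Cd|\mu|D^{-3}$. Otherwise $|\mu|$, $d$ and $D^{1/2}$ are comparable, and we use \eqref{crudekernel}.
\end{proof}

\subsection{The comparison inequality}
Let $\eta(z)=1-|z|$ and $\cU=\{\rho\leq2,\ |z|<1\}$. For $0<\theta\leq\theta_0/26$ and $0\leq\kappa\leq10^{-3}$, consider the hypothesis
\begin{equation}\tag{$H_{\theta,\kappa}$}
\begin{cases}
\text{$Q$ is a local minimizer in $B_{12}$, $\ \lambda\leq\theta$, $\ \ell\leq3$ on $(-1,1)$,}\\
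\Exc(z,r)\leq\theta\quad\text{whenever $|z|<1$ and $\kappa\eta(z)<r\leq10$.}
\end{cases}
\end{equation}
We assume it throughout this subsection. Lemma \ref{lem:structure} then applies at every $x\in\cU$ with $s>0$ and $s\geq\kappa\eta$. At such points
\begin{equation}\label{good}
\big||\mu|-\ell\big|\leq\frac s{100}\,,\qquad\frac s2\leq D^{1/2}\leq2s\,,\qquad N\leq C\theta\,.
\end{equation}
For $\delta>0$ define
\[
S_\delta:=\{x\in\cU:s<\delta\eta\}\,,\qquad J(\delta):=\int_{S_\delta}\ex\,dx\,,\qquad\cM(\delta):=\int_\cU\frac{\eta^2\,\ex}{\max\{s,\delta\eta\}^2}\,dx\,.
\]
The function $\cM$ is locally Lipschitz, and
\begin{equation}\label{MJ}
J(\delta)\leq\delta^2\cM(\delta)\,,\qquad\cM'(\delta)=-2\delta^{-3}J(\delta)\ \text{ a.e.}\,,\qquad\cM(10^{-2})\leq C\,.
\end{equation}
From now on $0<\delta\leq10^{-2}$ and $\delta\geq2\kappa$.

\begin{lemma}\label{lem:fubini}
We have
\[
\iint_{\cU\setminus S_\delta}\frac{\eta^2N}{s^3}\,d\rho\,dz+\int_{\{\delta\eta\leq\ell\leq\eta\}}\frac{\eta^2N(0,z)}{\ell^2}\,dz\leq C(\cM(\delta)+1)\,.
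\]
\end{lemma}

\begin{proof}
Since $N\leq C$, the region $\{s\geq\eta\}$ contributes at most $C$ to the first integral. If $\delta\eta\leq s(x)\leq\eta$, then $T(x)\subset\cU$, and on $T(x)$ both $s$ and $\eta$ are comparable to their values at $x$. We insert the second inequality of \eqref{structure} and use Fubini's theorem. A given point $x'$ lies in $T(x)$ only if $(\rho,z)$ belongs to a disc of radius $s(x')/2$, and both bounds follow.
\end{proof}

For $|z|<1$ with $\ell(z)\geq\delta\eta(z)$, set
\[
\cK_\delta(z):=\Big(\int_0^1k_{10\delta\eta(z)}\big(\rho,\mu(\rho,z)\big)\,N(\rho,z)\,d\rho\Big)_+\,.
\]
Lemma \ref{lem:kernel}(3) and \eqref{good} give the rough bound
\begin{equation}\label{rough}
\cK_\delta\leq C\delta^2\eta^2\ell^{-2}\,.
\end{equation}

\begin{proposition}\label{prop:comparison}
We have
\[
J(\delta)\leq C\int_{\{\ell\geq\delta\eta\}}\cK_\delta\,dz+C\delta^2\Big(\log\frac1\delta+\sqrt{\cM(\delta)}\Big)\,.
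\]
\end{proposition}

\begin{proof}
Let $d=10\delta\,\eta(z)\min\{1,2-\rho\}$ in $\cU$, so that $|\nabla d|\leq C\delta$, and let $t=d/4$. In $S_\delta$ we have no pointwise information on $\mu$, and we first make it small by an inversion. Set
\[
\widehat\mu:=\min\{1,t^2|\mu|^{-2}\}\,\mu\ \text{ in }S_\delta\,,\qquad\widehat\mu:=\mu\ \text{ in }\cU\setminus S_\delta\,,\qquad\mu^v:=\widehat\mu+dv\,.
\]
Note that $\mu/|\mu|^2=\rho^{-1}(f_1,f_2)/(1+f_0)$ is smooth near the points where $f=\eo$ and $\rho>0$. On $\{s=\delta\eta\}$ we have $|\mu|<t$ by \eqref{good}. So $\mu^v$ defines a map which is locally Lipschitz off the axis and can be extended by $Q$ outside $\cU$. The estimates below show that its excess is finite for a.e.\ $v$, so it is a competitor by Lemma \ref{lem:basic}(3). Hence the mean over $v$ of the change in \eqref{functional} is nonnegative.

\emph{Step 1: the excess in $S_\delta$.} Here $|\mu^v|\geq3t$. Since $\rho\leq t$, we have $\min\{1,t^4|\mu|^{-4}\}\leq4t^4D^{-2}$. The inversion is conformal with factor $t^2|\mu|^{-2}$, so
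\[
\omega(\rho,\mu^v)N(\mu^v)\leq\frac{2\min\{1,t^4|\mu|^{-4}\}N+C\delta^2}{81t^4}\leq\frac8{81}\,\frac N{D^2}+\frac{C\delta^2}{t^4}\,.
\]
The first term of \eqref{functional}, integrated over $S_\delta$, thus changes by at most $-cJ(\delta)+C\delta^2$.

\emph{Step 2: the excess in $\cU\setminus S_\delta$.} Expanding $N(\mu+dv)$ and using Lemma \ref{lem:kernel}(3), we get
\begin{equation}\label{expand}
\rho^3\big\langle\omega(\rho,\mu^v)N(\mu^v)\big\rangle-\rho^3\omega(\rho,\mu)N\leq k_dN+C\delta^2\eta\,\frac{\rho|\mu|}{D^2}\sqrt N+\frac{C\delta^2}s\,.
\end{equation}
Since $s\geq\max\{\rho,\delta\eta\}$, the integral of the last term is at most $C\delta^2\log(1/\delta)$. By \eqref{stereo} and \eqref{good}, the middle term is at most
\[
C\delta^2\Big(\frac{1-f_0^2}\rho\Big)^{1/2}\Big(\frac{\eta^2N}{s^3}\Big)^{1/2}\,.
\]
By \eqref{identity}, $\iint_\cU(1-f_0^2)\rho^{-1}d\rho\,dz\leq\int_\cU|\nabla Q|^2dx\leq C$. By Lemma \ref{lem:fubini}, the middle term therefore contributes at most $C\delta^2(\cM(\delta)+1)^{1/2}$.

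The term $k_dN$ is at most $C\delta^2$ where $\rho\geq1$. If $\rho\leq1$ and $\ell<\delta\eta=d/10$, then \eqref{good} gives $|\mu|\leq\frac14\max\{\rho,d\}$, so $k_d\leq0$. The remaining part of the integral of $k_dN$ is at most $\int_{\{\ell\geq\delta\eta\}}\cK_\delta\,dz$.

\emph{Step 3: the potential.} As a function of $\zeta=\mu/\rho$, $W$ is bounded and has bounded second derivatives. Since $\langle v\rangle=0$, the mean change of $W$ is at most $C\min\{1,d^2\rho^{-2}\}$ outside $S_\delta$. The same bound holds in $S_\delta$, where $\rho\leq d$. Its integral against $\lambda\rho\,d\rho\,dz$ is at most $C\delta^2\log(1/\delta)$. Adding the three steps proves the proposition.
\end{proof}

We now improve \eqref{rough} by combining Lemma \ref{lem:kernel}(2) with Lemma \ref{lem:rigid}.

\begin{lemma}\label{lem:cancel}
Let $R\geq10$, $K=R^{21}$ and $0\leq a<b$, and let
\[
A=\Big\{|z|<1:\ \delta\eta\leq\ell\leq\frac\eta{8K}\,,\ a\leq\ell\leq b\Big\}\,.
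\]
Assume that $N\leq K^{-20}$ at all points of $\cU$ with $0<s\leq2Kb$ and $s\geq\kappa\eta$. Then
\[
\int_A\cK_\delta\,dz\leq\frac{C\delta^2}{R^2}\Big(\int_{\cU\cap\{2s\geq\max\{\delta\eta,a\}\}}\frac{\eta^2\ex}{s^2}\,dx+K^{20}b^2\Big)\,.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a single section.} Fix $z\in A$, and write $d=10\delta\eta(z)$, $N_0=N(0,z)$ and $\mu_0=\mu(0,z)\in\C\times\{0\}$. For $\rho\geq R\ell/2\geq5\ell$, \eqref{good} gives $|\mu|\leq\rho/4$, so $k_d\leq0$. For $\rho\leq R\ell/2$ we split
\[
k_d(\rho,\mu)N=k_d(\rho,\mu_0)N_0+\big(k_d(\rho,\mu)-k_d(\rho,\mu_0)\big)N_0+k_d(\rho,\mu)(N-N_0)\,.
\]
By Lemma \ref{lem:kernel}(2) and (3),
\[
\int_0^{R\ell/2}k_d(\rho,\mu_0)\,d\rho\leq\int_{R\ell/2}^\infty|k_d(\rho,\mu_0)|\,d\rho\leq\frac{Cd^2}{R^2\ell^2}\,.
\]
Since $|\mu-\mu_0|\leq K^{-10}\rho$, the difference of kernels is at most $CK^{-10}d^2\rho s^{-4}$. Finally $|k_d|\leq Cd^2s^{-3}$. Integrating in $\rho$, we obtain
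\begin{equation}\label{slice}
\cK_\delta(z)\leq\frac{C\delta^2\eta^2}{\ell^2}\Big(R^{-2}N_0+\sup_{\rho\leq R\ell/2}|N-N_0|\Big)\,.
\end{equation}

\emph{Step 2: a single cylinder.} Fix $z_0\in A$, and let $l=|\mu(0,z_0)|$ and $G=\{\rho\leq Kl,\ |z-z_0|\leq Kl\}$. By \eqref{good}, $|l-\ell(z_0)|\leq\ell(z_0)/100$. Hence $G\subset\cU$ and $|\eta-\eta(z_0)|\leq\eta(z_0)/7$ on $G$. We claim that
\begin{equation}\label{ellconst}
0.97\,\ell(z_0)\leq\ell\leq1.03\,\ell(z_0)\quad\text{on }G\,.
\end{equation}
Indeed, move along the axis from $z_0$ inside $G$. As long as $\ell/\ell(z_0)\in[\frac34,\frac54]$, we have $\kappa\eta\leq\ell\leq2Kb$. So $|\partial_z\mu(0,z)|\leq K^{-10}$ and $||\mu(0,z)|-l|\leq K^{-9}l$, and then \eqref{good} gives the stronger bounds \eqref{ellconst}. The claim follows by continuity.

Consequently $\frac12\max\{\delta\eta,a\}\leq s\leq2Kb$ on $G$, and $N\leq K^{-20}$ there. After rescaling by $l$, Lemma \ref{lem:rigid} applies, with $\lambda l^2$ in place of $\lambda$. Scaling back and using \eqref{stereo} and \eqref{slice}, we find
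\[
\int_{A\cap\{|z-z_0|<Kl/10\}}\cK_\delta\,dz\leq\frac{C\delta^2}{R^2}\Big(\int_G\frac{\eta^2\ex}{s^2}\,dx+K^{20}l^3\Big)\,.
\]

\emph{Step 3: covering.} By Vitali's lemma there are points $z_i\in A$ such that the intervals of center $z_i$ and radius $Kl_i/50$ are disjoint, while those of radius $Kl_i/10$ cover $A$. By \eqref{ellconst}, intersecting cylinders $G_i$ have comparable sizes, so the $G_i$ have universally bounded overlap. Moreover $\sum_il_i^3\leq Cb^2\sum_il_i\leq Cb^2$. Summing over $i$ proves the lemma.
\end{proof}

\subsection{Smallness of the excess at all scales}
We fix $\gamma:=10^{-3}$.

\begin{proposition}\label{prop:power}
There is a universal $\theta\in(0,\theta_0/26]$ such that $(H_{\theta,\kappa})$ implies $\cM(\delta)\leq C\delta^{-\gamma}$ for all $\delta\in(0,10^{-2}]$ with $\delta\geq2\kappa$.
\end{proposition}

\begin{proof}
Given $R$, we take $\theta$ so small that \eqref{good} gives $N\leq K^{-20}$. We apply Lemma \ref{lem:cancel} with $a=0$ and $b=1$, and we use \eqref{rough} where $\ell>\eta/(8K)$. Proposition \ref{prop:comparison} and Young's inequality then give
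\[
2\delta^{-2}J(\delta)\leq CR^{-2}\cM(\delta)+C(R)\log(1/\delta)\,.
\]
Fix $R$ with $CR^{-2}\leq\gamma$, which fixes $\theta$. By \eqref{MJ}, $(\delta^\gamma\cM)'\geq-C\delta^{\gamma-1}\log(1/\delta)$. The right-hand side is integrable at $0$, and we integrate from $\delta$ to $10^{-2}$.
\end{proof}

From now on $\theta$ is this constant.

\begin{proposition}\label{prop:allscales}
There is $\theta'>0$ such that, if $Q$ is a local minimizer in $B_{20}$ with $0\in Z$ and $\int_{B_{20}}\ex\,dx+\lambda\leq\theta'$, then $(H_{\theta,0})$ holds.
\end{proposition}

\begin{proof}
Let $\kappa\in(0,10^{-3}]$ be a small universal constant, chosen below, and let $\theta'=\theta\kappa/20$. Note that $\ell(z)\leq|z|$. For $|z|\leq3$, let $r(z)$ be the supremum of the radii $r\leq10$ with $\Exc(z,r)>\theta$, and let $r(z)=0$ if there are none. Then $r(z)\leq\theta'/\theta$, and $\Exc(z,r(z))=\theta$ whenever $r(z)>0$. We must show that $r(z)=0$ for $|z|<1$.

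First, there is a universal $C_1\geq8$ such that
\begin{equation}\label{ellr}
\ell(z)\leq C_1r(z)\quad\text{whenever }r(z)>0\,.
\end{equation}
Indeed, if $\ell=\ell(z)\geq8r(z)$, then Lemma \ref{lem:structure} applies at the point $z$. It gives $\ex\leq C\theta\ell^{-2}$ in $B_{\ell/8}(z)$, whence $\theta=\Exc(z,r(z))\leq C\theta\,r(z)^2\ell^{-2}$.

Let $O$ be the union of the open intervals of center $z$ and radius $r(z)/\kappa$. For any disjoint family of these intervals, the balls $B_{r(z_i)}(z_i)$ are disjoint, so $\theta\sum_ir(z_i)\leq\theta'$. By Vitali's lemma, $|O|\leq10\theta'/(\theta\kappa)=1/2$.

Suppose that $r(z_*)>0$ for some $|z_*|<1$. We translate and rescale so that the component of $O$ containing $z_*$ becomes $(-1,1)$. Then $r(z)\leq\kappa\eta(z)$ for $|z|<1$. If $C_1\kappa\leq1$, then \eqref{ellr} gives $\ell(z_*)\leq1$, so $\ell\leq3$ on $(-1,1)$. Hence the rescaled map satisfies $(H_{\theta,\kappa})$.

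By Vitali's lemma again, there are disjoint balls $B_{r_i}(z_i)$ with $|z_i|<1$, $r_i=r(z_i)>0$ and $\sum_ir_i\geq\kappa/5$. On $B_{r_i}(z_i)$ we have $s\leq(C_1+2)r_i$ and $\eta\geq r_i/(2\kappa)$. So these balls lie in $S_\delta$ for $\delta=2(C_1+3)\kappa$, and $\delta\leq10^{-2}$ if $\kappa$ is small. By Proposition \ref{prop:power},
\[
\frac{\theta\kappa}5\leq J(\delta)\leq\delta^2\cM(\delta)\leq C\kappa^{2-\gamma}\,.
\]
This is false if $\kappa$ is small enough.
\end{proof}

\subsection{The logarithmic bound and conclusion}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Remark \ref{rem:eps} and Proposition \ref{prop:tangent}, only the points of $Z$ need attention. Assume that $0\in Z$. By Proposition \ref{prop:tangent}, a rescaling of $Q$ satisfies the assumptions of Proposition \ref{prop:allscales}. Then $\cM(\delta)\leq C\delta^{-\gamma}$ for all $\delta\in(0,10^{-2}]$. If $|z|\leq1/4$ and $0<s(x)\leq1$, this gives $\int_{T(x)}\ex\leq Cs^{2-\gamma}$, and so $N(x)\leq Cs^{1-\gamma}$ by \eqref{structure}. Replacing $Q$ by $Q(\cdot/8)$, we may assume that $(H_{\theta,0})$ holds, that $\ell(z)\leq|z|$, and that
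\begin{equation}\label{decay}
N\leq Cs^{1/2}\ \text{ in }\cU\cap\{s>0\}\,,\qquad\int_{\cU\cap\{s\geq t\}}\frac\ex{s^2}\,dx\leq Ct^{-\gamma}\quad\text{for }0<t\leq1\,.
\end{equation}

\emph{Step 1: $\int_{\{\ell\geq\delta\eta\}}\cK_\delta\,dz\leq C\delta^2$.} We split the domain of integration into the sets $E_j$ where $2^{-j-1}<\ell\leq2^{-j}$, $j\geq0$. Let $K_j=2^{j/50}$ and $R_j=K_j^{1/21}=2^{j/1050}$. There is a universal $j_0$ such that, for $j\geq j_0$, we have $R_j\geq10$ and
\[
N\leq C2^{-49j/100}\leq K_j^{-20}\quad\text{where }0<s\leq2K_j2^{-j}\,.
\]
By Lemma \ref{lem:cancel} and \eqref{decay}, the part of $E_j$ where $\ell\leq\eta/(8K_j)$ contributes at most
\[
C\delta^22^{-j/525}\big(2^{\gamma j}+2^{2j/5}4^{-j}\big)\,.
\]
On the rest of $E_j$ we have $\eta<8K_j2^{-j}$. That set has measure at most $16K_j2^{-j}$, and by \eqref{rough} it contributes at most $C\delta^2K_j^32^{-j}$. Both bounds are summable in $j$, since $\gamma<1/525$. The indices $j<j_0$ contribute at most $C\delta^2$ by \eqref{rough}.

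\emph{Step 2: the logarithmic bound.} Let $M(t)=\cM(e^{-t})$. By Step 1, Proposition \ref{prop:comparison} and \eqref{MJ}, we have $M'\leq C(t+\sqrt M)$ for $t\geq\log100$. So the derivative of $\sqrt{M+t^2}$ is bounded, and $M\leq Ct^2$. For $|z|<1/2$ we have $\ell<1/2<\eta$, and Lemma \ref{lem:fubini} yields
\begin{equation}\label{logbound}
\int_{\{|z|<1/2,\ \ell\geq\delta\}}\frac{N(0,z)}{\ell^2}\,dz\leq C\log^2\frac1\delta\,.
\end{equation}

\emph{Step 3: $(-\frac12,\frac12)\subset Z$.} Otherwise, since $Z$ is closed and contains $0$, there is a closed interval in $(-\frac12,\frac12)$ which meets $Z$ exactly in one of its endpoints, $\bar z$. Away from $\bar z$, the function $g(z)=-\log|\mu(0,z)|$ is smooth on this interval. By \eqref{good}, $|g'|^2\leq CN(0,z)\ell^{-2}$, and $g\to+\infty$ at $\bar z$. For large $T$, choose a subinterval $I_T$ with $g(I_T)=[T,2T]$. These intervals shrink to $\bar z$, so $|I_T|\to0$ as $T\to\infty$. On the other hand, \eqref{logbound} with $\delta=e^{-2T}/2$ gives
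\[
T^2\leq|I_T|\int_{I_T}|g'|^2\,dz\leq C\,|I_T|\,T^2\,,
\]
a contradiction.

\emph{Step 4: analyticity.} For $|z|<1/2$ we now have $s=\rho$, so $|\mu|\leq\rho/100$ and $N\leq C\rho^{1/2}$. Integrating in $\rho$ gives $|\mu|\leq C\rho^{5/4}$. Hence
\[
|\nabla Q|^2\leq C\big(N\rho^{-2}+|\mu|^2\rho^{-4}\big)\leq C\rho^{-3/2}\,.
\]
The scaled Dirichlet energy of a small ball $B_r(z)$ near $0$ is thus at most $Cr^{1/2}$. By Proposition \ref{prop:eps} and Remark \ref{rem:eps}, $Q$ is analytic near $0$.
\end{proof}

\section{Smooth solutions and solutions with prescribed singularities}\label{sec:existence}

In this last section we prove the results stated in the Introduction.

\subsection{The value on the axis}
Theorem \ref{thm:local} allows a local minimizer to equal $-\eo$ along a whole segment. The next lemma shows that this is exceptional. It is a version of the strict inequality of Brezis and Coron \cite{BC}; a similar exclusion is proved in \cite{HLP} for the class \eqref{untwisted}. We need it only for case (b) of Theorem \ref{thm:prescribed}.

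\begin{lemma}\label{lem:BC}
If $Q$ is a local minimizer near a point $z_0$ of the axis and $Q(z_0)=-\eo$, then $f_1\equiv0$ near $z_0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:local}, $\mu=(\rho^2c_1,\rho^3c_2)$ near $z_0$, with $c_1,c_2$ analytic in $(\rho,z)$. Suppose that $c_1(0,\cdot)\not\equiv0$. After a translation and a rescaling, we may assume that $|\mu|\leq\rho/2$ in $\cU$, and that ${\rm Re}(\bar v\,c_1(0,z))>0$ on $[-1,1]$ for some unit $v\in\C$. Consider $\mu+(\delta\psi v,0)$, where $\psi=\eta\min\{1,2-\rho\}$ in $\cU$ and $\psi=0$ elsewhere. Let $\varepsilon=\delta^{2/3}$.

In $\cU\cap\{\rho<\varepsilon\}$, the new integrand of \eqref{functional} is at most $C(\rho^2+\delta^2)/(\rho+\delta\eta)+C\rho$. Its integral is $O(\varepsilon^2+\delta^2\log(1/\delta))=o(\delta)$. In $\{\rho>\varepsilon\}$ we expand to first order in $\delta$. The remainder is $O(\delta^2/\rho)$, and its integral is $o(\delta)$. By the Euler-Lagrange equation, the first order term reduces to the boundary term
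\[
-4\delta\int_{\{\rho=\varepsilon\}}\frac{\rho^3}{D^2}\,{\rm Re}(\bar v\,\partial_\rho\mu_1)\,\eta\,dz=-8\delta\int_{-1}^1{\rm Re}(\bar v\,c_1(0,z))\,\eta\,dz+o(\delta)\,.
\]
This contradicts minimality. Hence $c_1(0,\cdot)\equiv0$, so that $f_1=O(\rho^2)$.

The potential is even in $f_1$, by invariance under the rotation of angle $\pi$. So \eqref{EL} gives
\[
\partial_\rho^2f_1+\rho^{-1}\partial_\rho f_1-\rho^{-2}f_1=-\partial_z^2f_1+O(|f_1|)\,.
\]
If $\rho^na(z)$ were the first nonzero term in the expansion of $f_1$, we would get $(n^2-1)a\equiv0$. This is impossible for $n\geq2$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thm:smooth} and \ref{thm:prescribed}]
Theorem \ref{thm:smooth} is the case $\Sigma=\emptyset$ of Theorem \ref{thm:prescribed}(a). Given $\Sigma$ and $\sigma$, consider
\[
\cF^\sigma_\lambda(Q):=\cE_\lambda(Q)+4\pi\,\mathcal H^1\big(\{z\in I:\tau_Q(z)\neq\sigma(z)\}\big)
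\]
on $\Asym$, which is not empty by \cite[Proposition 6.1]{DMP2}. Take an invariant partition of unity $\{\chi_i\}$ on $\Omega\setminus\Sigma$ such that $\sigma$ equals a constant $\sigma_i$ on $I\cap{\rm spt}\,\chi_i$. Then
\[
\cF_\lambda^\sigma(Q)=\sum_i\int\chi_i\,dm_{\sigma_iQ}+\lambda\int_\Omega W(Q)\,dx\,.
\]
By Lemma \ref{lem:basic}(2) this functional is weakly lower semicontinuous, so it has a minimizer.

Let $Q$ be any minimizer of $\cF^\sigma_\lambda$. Smooth equivariant variations do not change $\tau_Q$, so $Q$ solves \eqref{EL} weakly in $\Omega$ by \cite[Proposition 6.2]{DMP2}. By Remark \ref{rem:eps}, it has the stated regularity off the axis, up to the boundary. Near a point of $\overline I\setminus\Sigma$, the map $\sigma Q$ minimizes $\cF_\lambda$ with the potential $W(\sigma\,\cdot)$. Theorem \ref{thm:local} and Proposition \ref{prop:boundary} thus give the stated regularity in all of $\overline\Omega\setminus\Sigma$.

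In particular, $Q$ is constant on each component of $\overline I\setminus\Sigma$. If the component contains a point of $\partial\Omega$, the constant is $\sigma\eo$. In case (a) all components are of this kind. In case (b), suppose that $Q=-\sigma\eo$ on some component. By Lemma \ref{lem:BC} and analyticity, $f_1\equiv0$ in the connected set $\Omega\setminus\Sigma$, and hence on $\partial\Omega$. But $f_1=0$ means $Q_{13}=Q_{23}=0$, which contradicts (b).

So $Q$ belongs to the class considered in Theorem \ref{thm:prescribed}, and it is discontinuous at each point of $\Sigma$. On that class $\cF_\lambda^\sigma=\cE_\lambda$. It follows that the minimizers of $\cE_\lambda$ in that class are exactly the minimizers of $\cF^\sigma_\lambda$ over $\Asym$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
Since $\widetilde\beta(-\eo)=-1<\bar\beta$, we have $\Qb=\eo$ at all endpoints of $I$. So \eqref{compat} holds and Theorem \ref{thm:smooth} applies. The assumptions of the corollary are the conditions $(HP_1)$--$(HP_3)$ of \cite{DMP2}. Under these conditions, every equivariant critical point in $C^1(\overline\Omega)$ has properties (1) and (2), by \cite[Theorem 7.4 and Corollary 7.5]{DMP2}. For the radial anchoring on a domain diffeomorphic to a ball, the eigenvector field is the outer normal, which has degree one.
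\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S2}]
Identify the target with the sphere $\{f_2=0\}\subset\bbS^4$, where $f_0$ is the vertical coordinate. For an equivariant map the pull-back of the area form is $d\varphi\wedge df_0$. So $2\deg g$ is the difference between the values of $f_0$ at the two poles, and $\deg g=0$ is condition \eqref{compat}.

We minimize $\cF_0^\sigma$, with $\sigma$ constant, among the equivariant extensions of $g$ with $f_2\equiv0$. This class is weakly closed and contains $g(x/|x|)$. A minimizer is weakly harmonic into $\bbS^4$, because the first variation in the direction of $f_2$ vanishes identically. All the competitors used in Sections \ref{sec:tangent} and \ref{sec:full} preserve the condition $f_2\equiv0$: this holds for the homogeneous extensions, the maps $w_n$, the rotations $\mathsf A$, and the inversions and translations of $\mu$. Stability was used only to show that tangent maps have $f_2\equiv0$, which is now automatic. The proof of Theorem \ref{thm:smooth} therefore applies unchanged. Smoothness up to the boundary follows from $C^{1,\alpha}$ regularity by Schauder estimates.
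\end{proof}

\subsection{Concluding remarks}
The solutions of Theorem \ref{thm:smooth} need not minimize $\cE_\lambda$ over all of $\Asym$. For the data of \cite[Theorem 1.3]{DMP2} and for the long cylinders of \cite{DMP3}, every minimizer over $\Asym$ is singular. In those cases Corollary \ref{cor:torus} provides a second solution, of torus type and with strictly larger energy. For the droplet with radial anchoring, we do not decide whether the torus solution minimizes over the whole equivariant class for every $\lambda$. This is true for $\lambda=0$ by \cite{DSZ}.

The twist enters the proof through the translations of $\mu_1$ in all complex directions. In the class \eqref{untwisted}, $\mu_1$ is real and only real translations are available. For these, Lemma \ref{lem:kernel}(2) fails, since $\log|a|$ is concave on each half-line. This agrees with the counterexamples of \cite{DW}.

\end{document}
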